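\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\VRep}{\operatorname{VRep}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\lambda}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\Large\bf The equivariant Kazhdan-Lusztig polynomial of a\\[3pt] uniform matroid: a short proof}\\

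{\small
\begin{quote}
\noindent{\em Abstract.}
We give a short proof of the formula of Gedeon, Proudfoot, and Young for the equivariant Kazhdan-Lusztig polynomial of a uniform matroid. One row operation turns the defining recursion into a Jacobi-Trudi determinant, and one application of the Pieri rule decomposes that determinant into irreducible characters.
\end{quote}}

\section{Introduction}
Elias, Proudfoot, and Wakefield \cite{EPW} attached a Kazhdan-Lusztig polynomial to every matroid. Gedeon, Proudfoot, and Young \cite{GPY} lifted its coefficients to virtual representations of a group of symmetries, and these are now known always to be honest representations \cite{BHMPW}. The main theorem of \cite{GPY} decomposes them into irreducibles when the matroid is uniform and the group is the full symmetric group (Theorem \ref{uniform} below). The case of corank 1 had been treated in \cite{PWY}.

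We know of two earlier proofs. The original one encodes the recursion in a generating function in three variables and verifies a guessed solution, comparing the multiplicities of several families of Schur functions case by case. The second, by Gao, Xie, and Yang \cite{GXY}, computes the equivariant inverse Kazhdan-Lusztig polynomials of Boolean and uniform matroids and then inverts, with the help of three auxiliary identities of Schur functions. Those authors go on to rewrite each coefficient as a skew Specht module \cite[Theorem 3.7]{GXY}, refining a tableau formula of Lee, Nasr, and Radcliffe \cite{LNR}.

Our aim is to show that the skew shape can be read directly from the definition, and that the theorem follows from it quickly. Write $\cC_{m,d,i}$ for the Frobenius characteristic of the coefficient of $t^i$ for the uniform matroid of rank $d$ on $m+d$ elements, and write $h_n$ and $e_n$ for the complete and elementary symmetric functions. There are three steps.

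\begin{itemize}
\item {\bf A linear relation:} With $m$ and $i$ fixed, the recursion expresses $\cC_{m,i+j,i}$ as $(-1)^ie_ih_{m+j}$ plus a linear combination of $h_j,\ldots,h_{j-i+1}$ whose $i$ coefficients do not depend on $j$ (Lemma \ref{linear}).
\item {\bf A determinant:} The degree bound makes this expression vanish for $j=1,\ldots,i$. We can therefore eliminate the $i$ coefficients without computing them, and what remains is a Jacobi-Trudi determinant (Proposition \ref{determinant}).
\item {\bf One Pieri product:} That determinant is the part of $s[m+1,2^i]\,h_{d-2i-1}$ indexed by partitions with at most $i+1$ rows (Lemma \ref{pieri}).
\end{itemize}

The argument needs no generating functions, inverse polynomials, induction on the rank, or advance knowledge of the answer. The skew shape and its Schur expansion are due to \cite{LNR,GXY}, and the elimination is the classical one that writes a Pad\'e approximant as a determinant. What we believe to be new is the observation that the recursion has the form required for this elimination.

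Section \ref{sec:def} recalls the definition and, so that no result of \cite{GPY} is assumed, checks that it is consistent. A reader who accepts the definition can go straight to Section \ref{sec:uniform}, which contains the entire proof.

\section{Definition}\label{sec:def}
Let a finite group $W$ act on a loopless matroid $M$ with lattice of flats $L$. For $F\in L$, we write $W_F$ for the stabilizer, $M_F$ for the localization (with ground set $F$), and $M^F$ for the contraction. The ring of virtual complex representations of $W$ is denoted $\VRep(W)$.

\subsection{The equivariant characteristic polynomial}
Take the exterior algebra with one generator for each element of $M$, and let $\partial$ be the graded derivation sending every generator to $1$. The Orlik-Solomon algebra $OS_M$ is the quotient by the ideal generated by the elements $\partial x_C$, where $x_C$ is the product of the generators in a circuit $C$. Its graded pieces $OS_{M,a}$ are representations of $W$, and the {\bf equivariant characteristic polynomial} is
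$$H_M^W(t) := \sum_{a=0}^{\rk M}(-1)^a\,t^{\rk M-a}\,OS_{M,a}\;\in\;\VRep(W)[t].$$
Two classical facts \cite{OS} will be used, in this section only.
\begin{enumerate}
\item[(a)] The natural map $\bigoplus_{\rk F=a}OS_{M_F,a}\to OS_{M,a}$ is an isomorphism.
\item[(b)] When $\rk M>0$, the complex $(OS_M,\partial)$ is exact, and hence $H_M^W(1)=0$.
\end{enumerate}

\subsection{The equivariant Kazhdan-Lusztig polynomial}
Following \cite[Theorem 2.8]{GPY}, we define the {\bf equivariant Kazhdan-Lusztig polynomial} $P_M^W(t)\in\VRep(W)[t]$ by four requirements.
\begin{enumerate}
\item[(1)] In rank $0$, it is the trivial representation in degree $0$.
\item[(2)] In positive rank, its degree is less than $\frac12\rk M$.
\item[(3)] It satisfies $\displaystyle t^{\rk M}P_M^W(t^{-1})=\sum_{[F]\in L/W}\Ind_{W_F}^W\Big(H_{M_F}^{W_F}(t)\otimes P_{M^F}^{W_F}(t)\Big)$.
\item[(4)] It is compatible with pullback along group homomorphisms.
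\end{enumerate}

\begin{proposition}\label{exists}
Exactly one family of polynomials satisfies {\rm (1)--(4)}.
\end{proposition}

The proof below is Stanley's argument \cite{Stanley}, applied to the flats fixed by one group element. Equivariant versions of his theory appear in \cite{Proudfoot}, and the reduction to fixed points in \cite[Section 4.3]{Stapledon}.

\begin{proof}
Suppose that $\rk M>0$ and that the claim holds in smaller ranks. Let $R(t)$ be the sum of the terms in (3) with $F\neq\emptyset$, so that (3) reads $t^{\rk M}P_M^W(t^{-1})-P_M^W(t)=R(t)$. It is enough to show that $t^{\rk M}R(t^{-1})=-R(t)$. The unique solution satisfying (2) is then the part of $-R(t)$ of degree less than $\frac12\rk M$.

Fix $w\in W$. We use matrices $f$ and column vectors $v$ over $\C[t^{\pm1}]$, indexed by the flats fixed by $w$, and we put
$$\bar f_{FG}(t):=t^{\rk G-\rk F}f_{FG}(t^{-1}),\qquad \bar v_F(t):=t^{\rk M-\rk F}v_F(t^{-1}).$$
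These involutions respect products. For $F\leq G$, let $\zeta_{FG}=1$ and let $\chi_{FG}(t)$ be the trace of $w$ on the equivariant characteristic polynomial of $(M_G)^F$. All other entries of $\zeta$ and $\chi$ are zero. Only the summands fixed by $w$ contribute to a trace in (a), so $\chi=\chi(0)\,\bar\zeta$. Setting $t=1$ and using (b), we find that $\chi(0)=\zeta^{-1}$. Hence $\bar\chi\chi$ is the identity.

Let $v_\emptyset=0$, and for $F\neq\emptyset$ let $v_F$ be the trace of $w$ on $P_{M^F}^{W_F}(t)$. By (3) in smaller ranks and the formula for an induced character, the vector $\rho:=\chi v-\bar v$ is supported at $\emptyset$, where its entry is the trace of $w$ on $R(t)$. As $\bar\chi$ is unitriangular,
$$\rho=\bar\chi\rho=v-\bar\chi\bar v=-\bar\rho.$$
This holds for every $w$, which proves the required identity. Finally, $\rho_\emptyset$ depends only on the automorphism of $M$ induced by $w$, which gives (4).
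\end{proof}

\section{Uniform matroids}\label{sec:uniform}
For $m\geq0$ and $d\geq1$, the symmetric group $S_{m+d}$ acts on the rank $d$ uniform matroid $U_{m,d}$ with $m+d$ elements. Denote by $C_{m,d,i}$ the coefficient of $t^i$ in its equivariant Kazhdan-Lusztig polynomial, and by $V[\la]$ the irreducible representation corresponding to a partition $\la$.

\begin{theorem}[{\cite[Theorem 3.1]{GPY}}]\label{uniform}
For every $m\geq 0$, $d\geq1$, and $i\geq1$,
$$C_{m,d,i}=\sum_{b=1}^{\min(m,\,d-2i)}V[d+m-2i-b+1,\,b+1,\,2^{i-1}].$$
\end{theorem}

\begin{remark}
If one allows $d=0$, the polynomial is constant and the sum is empty, so the formula remains true.
\end{remark}

\subsection{Passing to symmetric functions}
The Frobenius characteristic $\ch$ identifies $\VRep(S_n)$ with the symmetric functions of degree $n$. It sends $V[\la]$ to the Schur function $s[\la]$, and it sends induction from $S_k\times S_{n-k}$ to multiplication \cite[Section I.7]{Macdonald}. Put $h_n=s[n]$ and $e_n=s[1^n]$, with $h_0=e_0=1$ and $h_n=0$ for $n<0$. We will use two standard formulas \cite[Section I.5]{Macdonald}.
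\begin{itemize}
\item {\bf Jacobi-Trudi:} If $\mu\subset\la$ have at most $n$ rows, then $s[\la/\mu]=\det\big(h_{\la_p-\mu_q-p+q}\big)_{1\leq p,q\leq n}$.
\item {\bf Pieri:} The product $s[\kappa]\,h_k$ is the sum of the $s[\nu]$ with $|\nu|=|\kappa|+k$ and $\nu_1\geq\kappa_1\geq\nu_2\geq\kappa_2\geq\cdots$.
\end{itemize}

Let $\cH_{m,d}(t)$ and $\cP_{m,d}(t)$ be the images under $\ch$ of the equivariant characteristic and Kazhdan-Lusztig polynomials of $U_{m,d}$, and let $\cC_{m,d,i}=\ch C_{m,d,i}$. A proper flat of $U_{m,d}$ is a subset of some size $k<d$. Its stabilizer is $S_k\times S_{m+d-k}$, its localization is $U_{0,k}$, and its contraction is $U_{m,d-k}$. Conditions (1), (3), and (4) thus give
\begin{equation}\label{recursion}
t^d\,\cP_{m,d}(t^{-1})=\cH_{m,d}(t)+\sum_{k=0}^{d-1}\cH_{0,k}(t)\,\cP_{m,d-k}(t).
\end{equation}

Every circuit of $U_{m,d}$ has $d+1$ elements, and there are no circuits when $m=0$. If $a<d$ or $m=0$, the degree $a$ part of the Orlik-Solomon algebra is therefore $\wedge^a\C^{m+d}$. This representation is induced from the sign representation of $S_a$ times the trivial representation of $S_{m+d-a}$, so its characteristic is $e_ah_{m+d-a}$. Writing $[t^j]$ for the coefficient of $t^j$, we obtain
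\begin{equation}\label{characteristic}
[t^j]\,\cH_{m,i+j}(t)=(-1)^ie_ih_{m+j}\quad(i\geq0,\ j\geq1),
\qquad
\cH_{0,k}(t)=\sum_{a+c=k}(-1)^ae_ah_c\,t^c.
\end{equation}

\subsection{Solving the recursion}
\begin{lemma}\label{linear}
Fix $m,i\geq0$. There are symmetric functions $A_0,\ldots,A_{i-1}$ such that, for every $j\geq1$,
\begin{equation}\label{key}
\cC_{m,i+j,i}=(-1)^ie_i\,h_{m+j}+\sum_{p=0}^{i-1}A_p\,h_{j-p}.
\end{equation}
\end{lemma}

\begin{proof}
Take the coefficient of $t^j$ in Equation \eqref{recursion} with $d=i+j$. The left side gives $\cC_{m,i+j,i}$, and $\cH_{m,d}(t)$ gives $(-1)^ie_ih_{m+j}$. By Equation \eqref{characteristic}, the sum over $k$ gives the terms
$$(-1)^ae_a\,h_{j-p}\;\cC_{m,\,i+p-a,\,p}\qquad(a,p\geq0,\quad i+p-a\geq1).$$
Here $p$ is the power of $t$ taken from $\cP_{m,d-k}(t)$, and $k=a+j-p$. We need not impose $p\leq j$, because $h_{j-p}$ vanishes otherwise. By condition (2), such a term is zero unless $2p<i+p-a$, that is, unless $a+p<i$. So Equation \eqref{key} holds with
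$$A_p:=\sum_{a=0}^{i-p-1}(-1)^ae_a\,\cC_{m,\,i+p-a,\,p},$$
which does not depend on $j$.
\end{proof}

\begin{remark}
The case $i=0$ says that the constant term $C_{m,d,0}$ is the trivial representation.
\end{remark}

\begin{proposition}\label{determinant}
For $m\geq0$ and $j>i\geq1$, we have $\cC_{m,i+j,i}=\det N$, where $N$ is the $(i+1)\times(i+1)$ matrix
$$N:=\begin{pmatrix}
h_{m+1}&h_{m+2}&\cdots&h_{m+i}&h_{m+j}\\
h_1&h_2&\cdots&h_i&h_j\\
h_0&h_1&\cdots&h_{i-1}&h_{j-1}\\
\vdots&\vdots&&\vdots&\vdots\\
h_{2-i}&h_{3-i}&\cdots&h_1&h_{j-i+1}
\end{pmatrix}.$$
\end{proposition}

\begin{proof}
Multiply the top row by $(-1)^ie_i$, and add to it the other rows with coefficients $A_0,\ldots,A_{i-1}$. By Lemma \ref{linear}, the top row becomes
$$\big(\cC_{m,i+1,i},\ \ldots,\ \cC_{m,2i,i},\ \cC_{m,i+j,i}\big).$$
Its first $i$ entries vanish by condition (2). The minor complementary to the last entry is the Jacobi-Trudi determinant for $s[1^i]=e_i$. Expanding along the top row, we get
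$$(-1)^ie_i\det N=(-1)^i\,\cC_{m,i+j,i}\;e_i.$$
The ring of symmetric functions is a domain, so we may cancel $e_i$.
\end{proof}

\subsection{Completing the proof}
It remains to expand $\det N$ in Schur functions. The identity that we need is found in \cite{GXY}, where the tool is the Littlewood-Richardson rule. The Pieri rule turns out to be enough.

\begin{lemma}\label{pieri}
Let $m,r,i\geq1$, and put $\la=[m+r,(r+1)^i]$ and $\mu=[(r-1)^i]$. Then
$$s[\la/\mu]=\sum_{b=1}^{\min(m,r)}s[m+r-b+1,\,b+1,\,2^{i-1}].$$
\end{lemma}

\begin{proof}
The coefficient of $s[\nu]$ in $s[\la/\mu]$ is the coefficient of $s[\la]$ in $s[\mu]s[\nu]$. It vanishes unless $\nu\subset\la$, so we may assume that $\nu$ has at most $i+1$ rows. Let $\bS_\nu$ be the irreducible representation of $\GL_{i+1}(\C)$ with highest weight $\nu$, whose character is $s[\nu]$ in $i+1$ variables \cite[Section 15.5]{FH}. Our coefficient is
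$$\dim\Hom(\bS_\mu\otimes\bS_\nu,\,\bS_\la)=\dim\Hom(\bS_\nu,\,\bS_\la\otimes\bS_\mu^*).$$
The dual $\bS_\mu^*$ has highest weight $(0,1-r,\ldots,1-r)$, so it is $\det^{1-r}\otimes\Sym^{r-1}\C^{i+1}$. Consequently,
$$\bS_\la\otimes\bS_\mu^*\;\cong\;\bS_{[m+1,2^i]}\otimes\Sym^{r-1}\C^{i+1}.$$
By the Pieri rule, this is the multiplicity-free sum of the $\bS_\nu$ with $|\nu|=m+r+2i$ and
$$\nu_1\geq m+1\geq\nu_2\geq2,\qquad \nu_3=\cdots=\nu_{i+1}=2.$$
If we write $\nu_2=b+1$, then $\nu_1=m+r-b+1$, and the inequalities become $1\leq b\leq\min(m,r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Put $r=d-2i$. If $r\leq0$, the left side vanishes by condition (2) and the sum is empty. Otherwise Proposition \ref{determinant} applies with $j=i+r$ and gives $\cC_{m,d,i}=\det N$. If $m=0$, the first two rows of $N$ agree, and again both sides vanish.

Now let $m,r\geq1$, and take $\la$ and $\mu$ as in Lemma \ref{pieri}. For $1\leq p,q\leq i+1$, the numbers $\la_p-p-r+1$ are $m,0,-1,\ldots,1-i$, and the numbers $q-\mu_q+r-1$ are $1,2,\ldots,i,j$. Adding them shows that $N=\big(h_{\la_p-\mu_q-p+q}\big)$. Thus $\cC_{m,d,i}=s[\la/\mu]$ by the Jacobi-Trudi formula, and Lemma \ref{pieri} gives the stated decomposition.
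\end{proof}

\end{document}
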